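\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\codim{codim}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\supp{supp}
\newcommand\bG{{\mathbf G}}
\newcommand\bL{{\mathbf L}}
\newcommand\bT{{\mathbf T}}
\newcommand\GF{{\bG^F}}
\newcommand\CC{{\mathcal C}}
\newcommand\CF{{\mathcal F}}
\newcommand\CI{{\mathcal I}}
\newcommand\CX{{\mathcal X}}
\newcommand\CY{{\mathcal Y}}
\newcommand\Sgot{{\mathfrak S}}
\newcommand\Qlbar{{\overline{\mathbb Q}_\ell}}
\newcommand\inv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\scal[2]{\langle\,#1,#2\,\rangle}

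\begin{document}

\title[Gelfand-Graev characters and families]
{On Generalised Gelfand-Graev Characters and Families of Unipotent Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem by which Digne, Lehrer and Michel compute
the unipotent characters of the exceptional groups at unipotent elements. The
theorem expresses the projection of a generalised Gelfand-Graev character to a
family in terms of a Mellin transform, and identifies a root of unity relating
an almost character to a character sheaf. We show that, because multiplicities
are non-negative, the projection is determined by its uniform part. The root of
unity is then obtained by comparing two norms. Neither the classification of
cuspidal character sheaves nor the theory of their restriction to conjugacy
classes is required.
\end{abstract}

\maketitle

\section{Introduction}
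Let $\bG$ be a simple algebraic group of adjoint type in characteristic $p>0$,
with Weyl group $W$, and let $F$ be the Frobenius morphism of an
$\mathbb F_q$-structure on $\bG$. We suppose throughout that $p$ is very good for
$\bG$; outside type $A$ this just means that $p$ is good. No condition is placed
on $q$. Class functions on $\GF$ have values in $\Qlbar$, which we identify with
$\mathbb C$.

The subject of this note is the main theorem of Digne, Lehrer and Michel
\cite[Theorem 6.5]{DLM}. It concerns a family $\CF$ of unipotent characters whose
group is the whole component group $A(u)$, where $u$ lies in the wave front set of
$\CF$, and it has three parts. First, the local systems on the class of $u$ all
come from unipotent character sheaves. Secondly, for $g\in A(u)$ the projection to
$\CF$ of the generalised Gelfand-Graev character $\Gamma_{u_g}$ is, up to an
explicit sign, the Alvis-Curtis dual of the Mellin transform $\mu_{(g,1)}$.
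Thirdly, if one of these local systems lies outside the principal block, there is
a formula for the root of unity which relates its character sheaf to an almost
character.

The proof in \cite{DLM} goes from sheaves to characters. One computes the
restriction of an arbitrary character sheaf to the unipotent set, and its inner
products with generalised Gelfand-Graev characters. The unipotent series is then
isolated with the help of the classification of cuspidal character sheaves.
Lusztig's theorem on restriction to conjugacy classes \cite[2.4]{RCS} supplies the
label of the relevant sheaf, and Shoji's theorem converts the sheaf to an almost
character. This leaves a root of unity, which is found from rationality and
positivity in several cases.

We go from characters to sheaves. Lusztig's formula for generalised Gelfand-Graev
characters gives the uniform part of the projection at once, and leaves a single
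unknown class function $\nu$. The coefficients of $\nu$ turn out to be
multiplicities, hence non-negative, while $\nu$ is orthogonal to an almost
character all of whose coefficients are positive. So $\nu=0$. The root of unity
comes from the remark that a vector of norm $1$ whose projection has norm $1$ is
equal to that projection. Of the steps listed above we keep only Shoji's theorem,
and we use it only to recognise a sheaf whose characteristic function has already
been computed. No result of \cite{DLM} is used.

The treatment of the principal block is essentially that of \cite{DLM}, where
positivity also appears, in the last step. Non-negativity was combined with a
formula for the average multiplicity by Geck and H\'ezard
\cite[Proposition 4.3]{GH}, following earlier work of Geck, for families with
abelian group; Lemma \ref{lem:pos} below uses their idea. For the groups
$\Sgot_3$, $\Sgot_4$, $\Sgot_5$ they appeal to Kawanaka's explicit formulae
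\cite{K}; see \cite[Remark 4.4]{GH}. The first part of the theorem is also a case
of \cite[Theorem 4.5]{G}, as completed in \cite{GH}. Brunat, Dudas and Taylor
\cite{BDT} treat the finer Kawanaka characters for all families; they too rely on
\cite{RCS}, and they leave open the comparison of their labels with Lusztig's.
The contribution of the present note is the argument just sketched for the
non-principal block.

In \S\ref{s:ggg} and \S\ref{s:fam} we state the standard results which we need.
The theorem is proved in \S\ref{s:proj} (Theorem \ref{main}), and in
\S\ref{s:values} we deduce the values of unipotent characters at unipotent
elements in the exceptional groups.

\section{Blocks and generalised Gelfand-Graev characters}\label{s:ggg}

Our notation follows \cite{DLM3}. A \emph{pair} $\iota$ consists of a unipotent
class $C_\iota$ and an irreducible $\bG$-equivariant local system on it. The
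generalised Springer correspondence \cite{ICC} divides the pairs into
\emph{blocks} $\CI$, each with a cuspidal datum $(\bL,\iota_\bL)$. The
\emph{principal block} $\CI_0$ is the one for which $\bL$ is a maximal torus; its
members $\iota_E$ are indexed by the $E\in\Irr(W)$. If $\bL=\bG$, the block consists
of a single, cuspidal, pair. We write $\eta_\bL$ for $-1$ raised to the semisimple
$\mathbb F_q$-rank of $\bL$, and $\zeta_\CI$ for Lusztig's fourth root of unity
\cite[7.2]{US}. Both equal $1$ for the principal block.

An $F$-stable pair $\iota$ gives two functions $\CY_\iota$ and $\CX_\iota$, the
characteristic functions of the local system and of its intersection cohomology
complex. They are normalised as in \cite[24.2]{CS}, by means of preferred
extensions. We put $\wt\CX_\iota=q^{c_\iota}\CX_\iota$, where
$c_\iota=\frac12(\codim C_\iota-\dim Z_\bL)$. For $u\in C_\iota^F$ and
$a\in A(u)=C_\bG(u)/C_\bG(u)^\circ$, let $u_a\in C_\iota^F$ be obtained by twisting
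$u$ by $a$, let $\Gamma_{u_a}$ be its generalised Gelfand-Graev character, and put
$$\Gamma_\iota=\sum_{a\in A(u)}\CY_\iota(u_a)\Gamma_{u_a}.$$

A class function is \emph{uniform} if it is a linear combination of
Deligne-Lusztig characters. For $E\in\Irr(W)^F$, with preferred extension
$\tilde E$, put $R_{\tilde E}=|W|\inv\sum_{w\in W}\tilde E(wF)R_{\bT_w}^\bG(1)$.
These functions form an orthonormal basis of the span of the $R_{\bT_w}^\bG(1)$.
Finally, $D$ denotes Alvis-Curtis duality. It is an isometric involution, and it
takes an irreducible character to an irreducible character up to sign.

\begin{proposition}[Lusztig]\label{prop:blocks}\leavevmode
\begin{enumerate}
\item The space of unipotently supported class functions is the orthogonal direct
sum of subspaces $\CC_\CI$, one for each $F$-stable block, and
$(\CX_\iota)_{\iota\in\CI^F}$ and $(\CY_\iota)_{\iota\in\CI^F}$ are bases of
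$\CC_\CI$. The function $\CX_\iota$ agrees with $\CY_\iota$ on $C_\iota^F$ and
vanishes outside the closure of $C_\iota$.
\item The restriction of $R_{\tilde E}$ to the unipotent set is
$\wt\CX_{\iota_E}$, and $\CC_{\CI_0}$ is spanned by the Green functions. Hence
$\CC_{\CI_0}$ consists of uniform functions, and every other $\CC_\CI$ is
orthogonal to all uniform functions.
\item If $\iota\in\CI^F$ and $u\in C_\iota^F$, then $D\Gamma_\iota\in\CC_\CI$, and
for $\kappa\in\CI^F$ with $\dim C_\kappa\le\dim C_\iota$ we have
$$\scal{D\Gamma_\iota}{\wt\CX_\kappa}
=|A(u)|\,\eta_\bL\,\zeta_\CI\inv\,\delta_{\iota,\kappa}.$$
\end{enumerate}
\end{proposition}

For (i) see \cite[\S24]{CS}, and for (ii) see \cite{GF} and, for small $q$,
\cite{Sh}. Item (iii) is the leading term of Lusztig's formula
\cite[7.5 and \S8]{US}; see \cite[\S6]{DLM3} or \cite[2.4]{G}. As $\bG$ has
connected centre, that formula holds for very good $p$ and all $q$ by \cite{T16}.

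\section{Families, Mellin transforms and the Springer correspondence}\label{s:fam}

\subsection{Notation and hypothesis}
Fix an $F$-stable family $c\subset\Irr(W)$, and let $C$ be the corresponding
special unipotent class. Let $\CF^*$ and $\CF$ be the families of unipotent
characters attached to $c$ and to $c\otimes\varepsilon$, where $\varepsilon$ is the
sign character of $W$. Then $\CF$ is the family with wave front set $C$
\cite[11.2]{US}. Since $DR_{\tilde E}=\pm R_{\wt{E\otimes\varepsilon}}$, duality
exchanges the spans of $\CF$ and $\CF^*$. The orthogonal projections to these
spans therefore satisfy
\begin{equation}\label{eq:dual}
\Proj_\CF=D\circ\Proj_{\CF^*}\circ D.
\end{equation}

Choose $u\in C^F$ such that $F$ acts trivially on $A=A(u)$
\cite[Proposition 2.4]{T13}. The $\GF$-classes in $C^F$ are then those of the $u_g$,
with $g\in A$ taken up to conjugacy. The group attached to both families is
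Lusztig's quotient $\overline{A(u)}$ of $A$ \cite[0.4]{FS}. Our only hypothesis is
\begin{equation}\label{assume}
A=\overline{A(u)}.
\end{equation}
Thus $A$ is an elementary abelian $2$-group or one of $\Sgot_3,\Sgot_4,\Sgot_5$, and
its characters are rational.

We write $(C,\psi)$ for the pair given by $\psi\in\Irr(A)$, abbreviate
$\CY_{(C,\psi)}$ and $\Gamma_{(C,\psi)}$ to $\CY_\psi$ and $\Gamma_\psi$, and call
$\psi$ \emph{principal} if $(C,\psi)\in\CI_0$. The function $g\mapsto\CY_\psi(u_g)$
is a constant multiple of $\psi$. For $\psi=1$ the constant is $1$, since the
preferred extension of the special character is the one which occurs in lowest
degree in the cohomology of the flag variety (for the twisted groups see
\cite{BS,Sh07}).

\subsection{Mellin transforms and almost characters}
By \cite[4.23]{livre}, the characters $\rho_{(x,\chi)}$ of $\CF^*$ are indexed by
the conjugacy classes of pairs $(x,\chi)$ with $x\in A$ and
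$\chi\in\Irr(C_A(x))$. The almost characters $R_{(x,\chi)}$ form a second
orthonormal basis of the span of $\CF^*$, and include the $R_{\tilde E}$ with
$E\in c$. We need only the Mellin transforms $\mu_g=\mu_{(g,1)}$ and the almost
characters $R_\psi=R_{(1,\psi)}$, which are given by
\begin{equation}\label{eq:fourier}
\mu_g=\sum_{\chi\in\Irr(C_A(g))}\chi(1)\rho_{(g,\chi)},\qquad
R_\psi=\frac1{|A|}\sum_{x\in A}\Delta(x)\psi(x)\mu_x .
\end{equation}
Here $\Delta$ is Lusztig's sign. In the exceptional families of $E_7$ and $E_8$ it
is the non-trivial character $\epsilon$ of $A=\mathbb Z/2\mathbb Z$. In all other
families it is a constant $\Delta_\CF$, equal to $1$ when $\bG$ is split. Inverting
\eqref{eq:fourier} gives
\begin{equation}\label{eq:invert}
\sum_{\psi\in\Irr(A)}\psi(g)R_\psi=\Delta(g)\mu_g .
\end{equation}

\begin{proposition}[Lusztig]\label{prop:springer}
Assume \eqref{assume}.
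\begin{enumerate}
\item If $E\in c$, then $\dim C_{\iota_E}\le\dim C$.
\item If $(C,\psi)=\iota_E$, then $E\in c$ and $R_{\tilde E}=R_\psi$.
\item Every $\psi\in\Irr(A)$ is principal unless $C$ is one of the distinguished
classes $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$, where $A$ is respectively $\Sgot_3$,
$\Sgot_4$, $\Sgot_5$. In these three cases $\sgn$ is the only non-principal
character, and $(C,\sgn)$ is cuspidal.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (i) is \cite[10.9]{US}. Consider the $\psi$ such that $(C,\psi)=\iota_E$ for
some $E\in c$. For these, $E$ has label $(1,\psi)$ by \cite[0.5]{FS}, and
$\overline{A(u)}$ is by definition the quotient of $A$ by their common kernel. In
type $A$ the group $A$ is trivial. In types $B$, $C$, $D$ these $\psi$ form a
subgroup of $\Irr(A)$ \cite[3.2, 3.3]{FS}, so under \eqref{assume} they exhaust
$\Irr(A)$. In the exceptional types (ii) and (iii) are read from the tables of the
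Springer correspondence \cite[13.3]{C}, \cite{Sp}.
\end{proof}

\begin{remark}
It is assumed in \cite[(6.1)]{DLM}, in addition to \eqref{assume}, that at most one
$\psi$ is non-principal. By (iii) this holds automatically.
\end{remark}

\subsection{Character sheaves}\label{ss:cs}
In the three cases of Proposition \ref{prop:springer}(iii), put $\kappa=(C,\sgn)$
and take the $F$-structure on the local system for which $\CY_\kappa(u_g)=\sgn(g)$.
The complex $K_\kappa=\IC(\overline C,\sgn)[\dim C]$, extended by zero to $\bG$, is
a character sheaf. As in \cite{DLM}, we normalise its characteristic function to be
$$\chi_\kappa=(-1)^{\dim C}\wt\CX_\kappa .$$

Two general facts will serve to recognise $K_\kappa$. The characteristic functions
of distinct $F$-stable character sheaves are linearly independent \cite[25.2]{CS}.
The unipotent character sheaves attached to $c$ carry labels $(x,\chi)$, and the
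characteristic function of the one labelled $(x,\chi)$ is a non-zero multiple
$\zeta_FR_{(x,\chi)}$ of the almost character \cite[I, 5.7; II, 3.2, 4.1]{Sh}.

\section{Projection of a generalised Gelfand-Graev character to a family}
\label{s:proj}

We assume \eqref{assume} throughout this section.

\subsection{The uniform part and positivity}

\begin{lemma}\label{lem:unif}
If $\psi$ is principal, then $\Proj_{\CF^*}(D\Gamma_\psi)=|A|R_\psi$. If not, then
$D\Gamma_\psi$ is orthogonal to $R_1$.
\end{lemma}
\begin{proof}
Let $\psi$ be principal. Then $D\Gamma_\psi$ lies in $\CC_{\CI_0}$ and is uniform,
so its projection is a linear combination of the orthonormal functions
$R_{\tilde E}$ with $E\in c$. By Propositions \ref{prop:blocks} and
\ref{prop:springer}(i), the coefficient of $R_{\tilde E}$ is
$$\scal{D\Gamma_\psi}{R_{\tilde E}}=\scal{D\Gamma_\psi}{\wt\CX_{\iota_E}}
=|A|\,\delta_{(C,\psi),\iota_E}.$$
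Now apply Proposition \ref{prop:springer}(ii). If $\psi$ is not principal, then
$D\Gamma_\psi$ is orthogonal to all uniform functions, and $R_1$ is one of these.
\end{proof}

The theorem depends on the choice of $u$. The required choice, which is implicit in
\cite{DLM}, is provided by the second part of the next lemma.

\begin{lemma}\label{lem:pos}\leavevmode
\begin{enumerate}
\item The integers
$m_{(x,\chi)}(g)=\Delta(x)\scal{D\Gamma_{u_g}}{\rho_{(x,\chi)}}$ are non-negative.
\item We may choose $u$ so that $\CY_\psi(u_g)=\psi(g)$ for all $g\in A$ and all
principal $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For principal $\psi$, Lemma \ref{lem:unif} and \eqref{eq:fourier} give
\begin{equation}\label{eq:moments}
\sum_{g\in A}\CY_\psi(u_g)\,m_{(x,\chi)}(g)=[A:C_A(x)]\,\chi(1)\psi(x).
\end{equation}
Up to a sign independent of $g$, the integer $m_{(x,\chi)}(g)$ is the multiplicity
of the irreducible character $\pm D\rho_{(x,\chi)}$ in $\Gamma_{u_g}$. Taking $\psi=1$
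in \eqref{eq:moments} shows that the sum over $g$ is positive, whence (i).

In particular $\sum_g m_{(1,1)}(g)=1$. So $m_{(1,1)}$ is the characteristic function
of a single element $z$, which is central because $m_{(1,1)}$ is a class function.
Equation \eqref{eq:moments} now reads $\CY_\psi(u_z)=\psi(1)$, and therefore
$\CY_\psi(u_{zg})=\psi(g)$ for all $g$. Since $z$ is central, $F$ acts trivially on
$A(u_z)$, and we may replace $u$ by $u_z$.
\end{proof}

We fix such a $u$ from now on. It is unique up to $\GF$-conjugacy, since by
\eqref{assume} the principal characters have trivial common kernel. With the
convention of \S\ref{ss:cs}, we have $\CY_\psi(u_g)=\psi(g)$ for every
$\psi\in\Irr(A)$.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 6.5]{DLM}}]\label{main}
Let $\CF$ be a family of unipotent characters with wave front set $C$, and suppose
that \eqref{assume} holds.
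\begin{enumerate}
\item Each irreducible $\bG$-equivariant local system on $C$ is, up to shift, the
restriction to $C$ of a unipotent character sheaf.
\item For all $g\in A(u)$,
$$\Proj_\CF(\Gamma_{u_g})=\Delta(g)\,D(\mu_{(g,1)}),$$
where $\Delta(g)=\epsilon(g)$ in the exceptional families of $E_7$ and $E_8$, and
$\Delta(g)=\Delta_\CF$ otherwise.
\item Suppose that $\kappa=(C,\psi)$ lies in a non-principal block $\CI$, with
cuspidal datum $(\bL,\iota_\bL)$. Then $K_\kappa$ is the unipotent character sheaf
labelled $(1,\psi)$, and $\chi_\kappa=\zeta_FR_{(1,\psi)}$ with
$$\zeta_F=\zeta_\CI(-1)^{\dim\supp\iota_\bL}\eta_\bL .$$
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Put $\theta_\psi=|A|\inv\Proj_{\CF^*}(D\Gamma_\psi)$. The
orthogonality relations in $A$ give
$$\Proj_{\CF^*}(D\Gamma_{u_g})=\sum_{\psi\in\Irr(A)}\psi(g)\theta_\psi .$$
By \eqref{eq:dual} and \eqref{eq:invert} it is enough to show that
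$\theta_\psi=R_\psi$ for all $\psi$. For principal $\psi$ this is Lemma
\ref{lem:unif}. By Proposition \ref{prop:springer}(iii) there remains only the case
$A=\Sgot_n$, $n\ge3$, $\psi=\sgn$, in which $\Delta=1$. Putting
$\nu=\theta_{\sgn}-R_{\sgn}$, we have
$$\Proj_{\CF^*}(D\Gamma_{u_g})=\mu_g+\sgn(g)\,\nu\qquad(g\in A).$$
Given $(x,\chi)$, take for $g$ the identity or a $3$-cycle, so that $g$ is not
conjugate to $x$. Then $\sgn(g)=1$ and $\rho_{(x,\chi)}$ does not occur in $\mu_g$,
so that by Lemma \ref{lem:pos}(i)
$$\scal{\nu}{\rho_{(x,\chi)}}=m_{(x,\chi)}(g)\ge0 .$$
On the other hand $\scal{\nu}{R_1}=0$, because both $\theta_{\sgn}$ (Lemma
\ref{lem:unif}) and $R_{\sgn}$ are orthogonal to $R_1$. By \eqref{eq:fourier}, every
$\rho_{(x,\chi)}$ has a strictly positive coefficient in $R_1$. Hence $\nu=0$, which
proves (ii).

In (iii) we have $\psi=\sgn$, $\bL=\bG$ and $\CI=\{\kappa\}$, by Proposition
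\ref{prop:springer}(iii). Thus $\CC_\CI$ is the line spanned by
$\wt\CX_\kappa=q^{(\codim C)/2}\CY_\kappa$. As $C$ is distinguished,
$C_\bG(u)^\circ$ is unipotent and $|C_\bG(u_g)^F|=|C_A(g)|\,q^{\codim C}$. Summing
over the conjugacy classes of $A$, we find
$$\scal{\wt\CX_\kappa}{\wt\CX_\kappa}=\sum_{(g)}|C_A(g)|\inv=1 .$$
Proposition \ref{prop:blocks}(iii) therefore says that
$|A|\inv D\Gamma_\kappa=\eta_\bG\zeta_\CI\inv\wt\CX_\kappa$. This function has norm
$1$. Its projection to $\CF^*$ is $\theta_{\sgn}=R_{\sgn}$, which also has norm $1$.
So the function equals its projection; that is,
\begin{equation}\label{eq:cusp}
\wt\CX_\kappa=\eta_\bG\,\zeta_\CI\,R_{\sgn}.
\end{equation}
Thus $\chi_\kappa=\zeta_\CI(-1)^{\dim C}\eta_\bG R_{\sgn}$. By the two facts recalled
in \S\ref{ss:cs}, $K_\kappa$ is the unipotent character sheaf labelled $(1,\sgn)$,
and (iii) follows.

Finally, (i) is contained in (iii) for a non-principal pair. If $(C,\psi)=\iota_E$,
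take the simple summand of the Grothendieck-Springer sheaf which corresponds to
$E$. It is a unipotent character sheaf, and by the definition of the Springer
correspondence \cite[6.5]{ICC} its restriction to the unipotent variety is a shift
of $\IC(\overline C,\psi)$.
\end{proof}

\section{Character values in the exceptional groups, and final remarks}
\label{s:values}

Let $(\bG,F)$ be of type $G_2$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$. In types
$E_6$ and $E_7$ the principal block is the only block. In types $G_2$, $F_4$ and
$E_8$ there is exactly one other, the block $\CI=\{\kappa\}$ considered above
\cite{Sp}. Its support satisfies \eqref{assume}, and $\eta_\bG=1$.

\begin{corollary}\label{cor:values}
For any unipotent character $\rho$ and any unipotent element $v$ of $\GF$,
$$\rho(v)=\sum_{E\in\Irr(W)^F}\scal{\rho}{R_{\tilde E}}\,\wt\CX_{\iota_E}(v)
+\zeta_\CI\inv\scal{\rho}{R_{\sgn}}\,\wt\CX_\kappa(v),$$
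the last term being absent in types $E_6$, ${}^2E_6$ and $E_7$.
\end{corollary}
\begin{proof}
Subtract from $\rho$ its components along the orthonormal functions $R_{\tilde E}$
and, where it is defined, $R_{\sgn}$. The remainder is orthogonal to all uniform
functions, hence to $\CC_{\CI_0}$, and by \eqref{eq:cusp} it is orthogonal to
$\CC_\CI$. It therefore vanishes on the unipotent set. Now use Proposition
\ref{prop:blocks}(ii) and \eqref{eq:cusp}.
\end{proof}

The inner products in this formula are entries of Lusztig's Fourier matrices, and
the $\wt\CX_{\iota_E}$ are given by the known Green functions. The constant
$\zeta_\CI$ may be made explicit by the familiar appeal to the integrality of
character values. Let $r$ be the rank of $\bG$ and $d=\frac12(\codim C-r)$. By
\eqref{eq:fourier} and Proposition \ref{prop:springer}, the corollary gives
$$\rho_{(1,1)}(u)
=\frac{q^d}{|A|}\Bigl(\,\sum_{\psi\ne\sgn}\psi(1)^2+\zeta_\CI\inv q^{r/2}\Bigr)
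=q^d\Bigl(1+\frac{\zeta_\CI\inv q^{r/2}-1}{|A|}\Bigr).$$
Since $q$ is prime to $|A|$, it follows that $|A|$ divides $\zeta_\CI\inv q^{r/2}-1$
in $\mathbb Z[i]$. So $\zeta_\CI=\pm1$ and $\zeta_\CI\equiv q^{r/2}\pmod 3$. Thus
$\zeta_F=\zeta_\CI$ is $1$ in types $F_4$ and $E_8$, and is the sign congruent to $q$
modulo $3$ in type $G_2$. As is noted in \cite{DLM}, this constant was first found,
by other methods and under other restrictions on $p$ and $q$, by Lusztig
\cite[8.6]{CV} and implicitly by Kawanaka.

\end{document}
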